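\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{nota}{Notations}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\KK}{\mathcal K}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\oCH}{\overline{\mathrm{CH}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\w}{\widetilde}

\begin{document}
\title[The Chow ring of $BPGL_4$]{The Chow ring of the classifying space of $PGL_4$}
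\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral Chow ring of the classifying space of $PGL_4(\Cc)$. The cycle map to the cohomology of $BPU(4)$ has an infinite kernel, which we describe completely, while the refined cycle map to complex cobordism is injective.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a complex linear algebraic group. The Chow ring $\CH^*(BG)$, defined by Totaro \cite{Tot99}, is the ring of characteristic classes of $G$-torsors over smooth varieties with values in algebraic cycles. It is related to topology by the cycle map, which factors as
\[
\CH^*(BG)\longrightarrow MU^*(BG)\otimes_{MU^*}\Zz\longrightarrow H^*(BG;\Zz).
\]
The first arrow is called the refined cycle map \cite{Tot97}.

For $G=PGL_n$ the torsors are the Azumaya algebras of degree $n$, and the underlying homotopy type of $BG$ is $BPU(n)$. All torsion in $\CH^*(BPGL_n)$ is killed by $n$ (Vezzosi \cite{Vez00}), so the difficulty lies at the primes dividing $n$. The Chow rings for the groups $GL_n$, $SL_n$, $Sp_{2n}$, $O_n$ and $SO_n$ are known \cite{Tot99,Pan98,Fie12,MV06}, but for $PGL_n$ there are few complete results.

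The case $PGL_2=SO_3$ is contained in \cite{Pan98,Tot99}. Vezzosi \cite{Vez00} found generators and relations for $n=3$, leaving one torsion class undecided.

Vistoli \cite{Vis07} described both the Chow ring and the integral cohomology ring when $n$ is an odd prime, in terms of the invariants of the Weyl group. He showed that the cycle map is injective in this case.

For general $n$, Gu \cite{Gu21b} constructed families of torsion classes in the Chow ring, and the cohomology is known in low degrees \cite{Gu21a,Fan24b}.

The first degree which is not squarefree is $n=4$. Toda \cite{Tod87} computed the mod $2$ cohomology ring of $BPU(4)$, and Fan \cite{Fan24} computed its integral cohomology ring and the Steenrod operations. Kubrak and Scavia \cite{KS22} treated the Hodge and de Rham cohomology of $BPGL_{4m+2}$ and $BPSO_{4m+2}$ in characteristic $2$, which includes $PGL_4=PSO_6$.

To our knowledge, the Chow ring of $BPGL_n$ has not been computed for any $n$ divisible by the square of a prime. In this paper we compute it for $n=4$. Unlike in prime degree, the answer cannot be read off from cohomology, since there are infinitely many nonzero classes that are homologically trivial. Our argument uses the isomorphism $PGL_4\cong PSO_6$, and it does not settle the problem for larger $n$.

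\section{Main results}

\begin{nota}
From now on $G=PGL_4$ over $\Cc$, and $T$ is its diagonal torus. Chow rings are graded by codimension. Let $\sigma_i$ be the elementary symmetric polynomials in $v_1,\dots,v_4$, and let $K_4\subset\Zz[\sigma_1,\dots,\sigma_4]$ be the subring of polynomials that are unchanged when the same quantity is added to all the $v_i$. Thus $K_4$ is the ring of Weyl group invariants in $\CH^*(BT)$. Put
\begin{align*}
\alpha_2&=8\sigma_2-3\sigma_1^2,\\
\alpha_3&=8\sigma_3-4\sigma_1\sigma_2+\sigma_1^3,\\
\alpha_4&=4\sigma_4-\sigma_1\sigma_3+43\sigma_2^2-32\sigma_1^2\sigma_2+6\sigma_1^4,\\
\alpha_6&=27\sigma_1^2\sigma_4+27\sigma_3^2-9\sigma_1\sigma_2\sigma_3-72\sigma_2\sigma_4+2\sigma_2^3.
\end{align*}
\end{nota}

\begin{thm}[Fan {\cite[Theorem 2.2]{Fan24}}]\label{thm:fan}
The ring $K_4$ is generated by $\alpha_2,\alpha_3,\alpha_4,\alpha_6$, subject to the single relation $64\alpha_6=97\alpha_2^3+27\alpha_3^2-144\alpha_2\alpha_4$.
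\end{thm}

Let $\fm$ be the ideal $(2,\alpha_2,\alpha_3)$ of $K_4$, so that $K_4/\fm=\Ff_2[\alpha_4,\alpha_6]$. We consider the subring
\[
K'=\Zz[\alpha_4^2,\alpha_6^2]+\fm\subset K_4 .
\]

\begin{thm}\label{thm:main}
There is an isomorphism of graded rings
\[
\CH^*(BPGL_4)\cong K'[z_3,z_5,z_9,\zeta]/I,\qquad \deg z_i=i,\quad\deg\zeta=3,
\]
where $I$ is the ideal generated by
\[
\fm z_i,\quad \fm\zeta,\quad z_i\zeta\quad(i=3,5,9),\qquad \zeta^2,\qquad z_9^2+\alpha_6^2z_3^2+\alpha_4^2z_5^2 .
\]
Restriction to $T$ is the identity on $K'$ and kills $z_3,z_5,z_9,\zeta$.
\end{thm}

The additive structure follows at once.

\begin{cor}
The group $\CH^i(BPGL_4)$ has the same rank as the degree $i$ part of $\Zz[\sigma_2,\sigma_3,\sigma_4]$. The torsion subgroup of $\CH^*(BPGL_4)$ is killed by $2$, and its Poincar\'e series over $\Ff_2$ is
\[
\frac{1}{(1-\tau^8)(1-\tau^{12})}\left(\frac{1+\tau^9}{(1-\tau^3)(1-\tau^5)}-1+\tau^3\right).
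\]
\end{cor}

Our second result compares the Chow ring with topology.

\begin{thm}\label{thm:cycle}
{\rm(a)} The kernel of $\CH^*(BPGL_4)\to H^*(BPU(4);\Zz)$ is the ideal generated by $\zeta$. It is free of rank one over $\Ff_2[\alpha_4^2,\alpha_6^2]$.

{\rm(b)} The refined cycle map $\CH^*(BPGL_4)\to MU^*(BPU(4))\otimes_{MU^*}\Zz$ is injective.
\end{thm}

Totaro \cite{Tot99} conjectured that the refined cycle map is an isomorphism, at least when $MU^*(BG)$ is concentrated in even degrees. We do not prove surjectivity here.

We pull classes back to the group $GSO_6$ of proper similitudes, a central extension of $G$ by $\Gm$. In Sections \ref{sec:GSO} and \ref{sec:coaction} we compute its Chow ring and the classes invariant under the center. This is a cycle-theoretic form of Toda's method \cite{Tod87}, from which we take the idea of using $c_2$ to cancel the even part of the coaction. Section \ref{sec:transfer} shows that the pullback is injective on the ideal of transfers from a Severi--Brauer fivefold. Section \ref{sec:quotient} bounds the quotient by this ideal. We use the stratification method of \cite{Vez00,Vis07}, but discard all strata over which the fivefold splits, in the spirit of Voevodsky's reduced \v Cech schemes \cite{Voe03}. Only one explicit hypersurface remains. In Section \ref{sec:zeta} we use $K$-theory to show that the bound is attained. The class $\zeta$ was suggested by the degree $4$ invariant of Rost, Serre and Tignol \cite{RST06}, and by Guillot's class for $Spin_7$ \cite{Gui07}; neither is used in the proof.

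\section{The Chow ring of $BGSO_6$}\label{sec:GSO}

We use equivariant Chow groups as in \cite{EG98}. Let $W=\bigwedge^2\Cc^4$ and $L=\bigwedge^4\Cc^4$. The wedge product gives a nondegenerate quadratic form $q$ on $W$ with values in $L$. The group $\w G=GL_4/\mu_2$ acts faithfully on $W$ and is identified with $GSO_6$. Its center $\Gm$ acts on $W$ with weight $1$ and on $L$ with weight $2$, and $\w G/\Gm=G$. Write
\[
A=\CH^*(BG),\qquad B=\CH^*(B\w G),\qquad \rho:A\to B,\qquad N=\ker\rho,
\]
and put $\lambda=c_1(L)$ and $c_i=c_i(W)$ in $B$. The group $\w G$ is transitive on $L\setminus0$ with stabilizer $SO_6$. Therefore $B/(\lambda)=\CH^*(BSO_6)$.

\begin{thm}[Field \cite{Fie12}; see also \cite{MV06}]\label{thm:field}
We have
\[
\CH^*(BSO_6)=\Zz[c_2,\dots,c_6,y]/(2c_3,\ 2c_5,\ yc_3,\ yc_5,\ y^2+16c_6),
\]
where $y$ has codimension $3$. If $\pm u_1,\pm u_2,\pm u_3$ are the weights of $W$, then $y$ restricts to $4u_1u_2u_3$ on the maximal torus.
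\end{thm}

In particular, the kernel of restriction to the torus is the ideal $(c_3,c_5)$, and this ideal embeds in the quotient by $(2,y)$, which is $\Ff_2[c_2,\dots,c_6]$.

Let $f_W(z)=z^6+c_1z^5+\dots+c_6$ and $\theta=z^2+\lambda z$. Since $c_1=3\lambda$, there are unique elements $s_i,t_3,t_5\in B$ with
\[
f_W(z)=\theta^3+s_1\theta^2+s_2\theta+s_3+z(t_3\theta+t_5).
\]
Modulo $\lambda$ we have $s_i=c_{2i}$, $t_3=c_3$ and $t_5=c_5$. The isomorphism $W\cong W^\vee\otimes L$ gives $f_W(z)=f_W(-\lambda-z)$, that is, $(2z+\lambda)(t_3\theta+t_5)=0$. Hence
\begin{equation}\label{eq:t}
2t_3=2t_5=\lambda t_3=\lambda t_5=0 .
\end{equation}

Let $\bar B\subset\Zz[\sigma_1,\dots,\sigma_4]$ be the image of $B$ under restriction to the diagonal torus of $\w G$, and let $\ft$ be the kernel. The character lattice of this torus has the basis $\lambda=\sigma_1$ and $u_i=v_1+v_{i+1}$, $i=1,2,3$. The weights of $W$ are $u_i$ and $\lambda-u_i$. So $t_3,t_5\in\ft$, and the $s_j$ restrict to the elementary symmetric functions of the three products $u_i(\lambda-u_i)$. These are
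\[
s_1=2\sigma_2,\qquad s_2=\sigma_2^2+\sigma_1\sigma_3-4\sigma_4,\qquad s_3=\sigma_1\sigma_2\sigma_3-\sigma_1^2\sigma_4-\sigma_3^2 .
\]

We have $\alpha_3=\prod_i(2u_i-\lambda)$. Thus $\frac12(\lambda^3+\alpha_3)$ is a Weyl invariant element of $\Zz[u_1,u_2,u_3,\lambda]$ congruent to $4u_1u_2u_3$ modulo $\lambda$. The restriction of any lift of Field's class to $B$ differs from it by $\lambda$ times an invariant of degree $2$. Such an invariant is an integral combination of $s_1$ and $\lambda^2$. We may therefore fix a lift $y\in B$ that restricts to $\frac12(\lambda^3+\alpha_3)$. In $\bar B$ we then have
\begin{equation}\label{eq:alpha}
\begin{gathered}
\alpha_2=4s_1-3\lambda^2,\qquad \alpha_3=2y-\lambda^3,\\
\alpha_4=11s_1^2-s_2-16\lambda^2s_1+6\lambda^4,\qquad \alpha_6=9s_1s_2-2s_1^3-27s_3 .
\end{gathered}
\end{equation}
By Theorem \ref{thm:fan}, $K_4\subset\bar B$. Finally, put
\[
\fn=(2,\lambda,y)\subset B,\qquad P=B/\fn=\Ff_2[c_2,\dots,c_6],\qquad \bar P=P/(c_3,c_5).
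\]

\begin{prop}\label{prop:B}
We have $\ft=(t_3,t_5)$ and $\ft\cap\fn=0$. Consequently $B=\bar B\times_{\bar P}P$.
\end{prop}

\begin{proof}
Let $x\in\ft$ be homogeneous. Its image in $B/(\lambda)$ lies in $(c_3,c_5)$, so $x=x'+\lambda x''$ with $x'\in(t_3,t_5)$. As $\bar B$ is a domain, $x''\in\ft$. By induction on the degree $x''\in(t_3,t_5)$, and $\lambda x''=0$ by \eqref{eq:t}. This proves the first assertion. If moreover $x\in\fn$, then $x$ vanishes in $B/(\lambda)$ by Theorem \ref{thm:field}. We can then take $x'=0$, so $x=0$. The last assertion follows since $B/(\ft+\fn)=\bar P$.
\end{proof}

Define $e_4=c_2^2+c_4$ and $e_6=c_2c_4+c_6$ in $P$. By \eqref{eq:alpha}, the map $K_4\to\bar P$ kills $\fm$ and sends $\alpha_4,\alpha_6$ to the algebraically independent elements $e_4,e_6$. So its kernel is exactly $\fm$.

\section{On the coaction of the center}\label{sec:coaction}

The multiplication $\Gm\times\w G\to\w G$ induces a coassociative ring homomorphism $\mu:B\to B[t]$, where $t$ generates $\CH^1(B\Gm)$. It replaces $W$ by its tensor product with a line bundle of first Chern class $t$. Let $B_d$ be the set of $f\in B$ for which $\mu(f)$ has degree at most $d$ in $t$. Thus $B_0$ is the ring of invariants, and $\rho(A)\subset B_0$. For $f\in B_1$ we write $\mu(f)=f+(\partial f)t$. The map $\partial:B_1\to B_0$ is $B_0$-linear.

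Since $\ft$ vanishes in codimensions less than $3$, the following formulas can be checked on the torus:
\begin{equation}\label{eq:mu}
\begin{gathered}
\mu(\lambda)=\lambda+2t,\qquad \mu(s_1)=s_1+3\lambda t+3t^2,\\
\mu(y)=y+3\lambda^2t+6\lambda t^2+4t^3 .
\end{gathered}
\end{equation}
So $\mu$ descends to $P$, as well as to $\bar B$ and $\bar P$, and we use the same notation for these rings. Clearly $\bar B_0=K_4$.

In $P$ we have
\begin{equation}\label{eq:muP}
\begin{gathered}
\mu(c_2)=c_2+t^2,\qquad \mu(c_3)=c_3,\qquad \mu(c_4)=c_4+c_3t+t^4,\\
\mu(c_5)=c_5+c_3t^2,\qquad \mu(c_6)=c_6+c_5t+c_4t^2+c_3t^3+c_2t^4+t^6 .
\end{gathered}
\end{equation}
Define the following elements of $P$:
\begin{gather*}
z_3=c_3,\qquad z_5=c_5+c_2c_3,\qquad z_9=z_3e_6+z_5e_4,\\
d_8=e_4^2+c_2z_3^2,\qquad d_{12}=e_6^2+c_2z_5^2,\qquad e_{10}=e_4e_6+c_2z_3z_5 .
\end{gather*}
By \eqref{eq:muP}, the $z_i$ and $d_i$ are invariant, and $e_4,e_6,e_{10}$ lie in $P_1$ with
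\[
\partial e_4=z_3,\qquad \partial e_6=z_5,\qquad \partial e_{10}=z_9 .
\]

\begin{lem}\label{lem:P}
The ring of invariants of $P$ is
\[
R=\Ff_2[z_3,z_5,z_9,d_8,d_{12}]/(z_9^2+d_{12}z_3^2+d_8z_5^2),
\]
and $\partial(P_1)$ is its ideal $R_+=(z_3,z_5,z_9)$.
\end{lem}

\begin{proof}
Let $S=\Ff_2[z_3,z_5,d_8,d_{12}]$. As $P=\Ff_2[c_2,z_3,z_5,e_4,e_6]$, it is free over the polynomial ring $S[c_2]$ with basis $1,e_4,e_6,e_{10}$. Let $M\subset P_1$ be the $S$-span of this basis. If $f=\sum_{j\le r}c_2^jf_j$ with $f_j\in M$, then the coefficient of $t^{2r}$ in $\mu(f)$ is $f_r$. Hence $P_1=M$. For $g_i\in S$,
\[
\partial(g_0+g_1e_4+g_2e_6+g_3e_{10})=g_1z_3+g_2z_5+g_3z_9 .
\]
This vanishes exactly when $g_3=0$ and $(g_1,g_2)$ is an $S$-multiple of $(z_5,z_3)$. So $P_0=S\oplus Sz_9$ and $\partial(P_1)=(z_3,z_5)S\oplus Sz_9$. The relation for $z_9^2$ is immediate from the definitions.
\end{proof}

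The image of $R$ in $\bar P$ is $R/R_+=\Ff_2[e_4^2,e_6^2]$. Its preimage in $K_4$ is $K'$. We identify $K'/\fm$ with $R/R_+$ by $\alpha_4^2=d_8$ and $\alpha_6^2=d_{12}$.

\begin{prop}\label{prop:invariants}
We have $B_0=K'\times_{\Ff_2[d_8,d_{12}]}R$. After localization at $2$, we have $\partial(B_1)=\fm\times R_+$.
\end{prop}

\begin{proof}
The first statement follows from Proposition \ref{prop:B} and Lemma \ref{lem:P}. If $f\in B_1$, then the second component of $\partial f$ lies in $R_+$, and so the first lies in $\fm$.

Conversely, by \eqref{eq:alpha} and \eqref{eq:mu}, the elements
\[
\lambda,\qquad 2\lambda s_1-3y,\qquad 9\lambda y+8s_1^2-12\lambda^2s_1=\tfrac12(9\lambda\alpha_3+\alpha_2^2)
\]
lie in $\bar B_1$, and $\partial$ sends them to $2$, $\alpha_2$ and $9\alpha_3$. They vanish in $\bar P$. If $f$ is one of them and $g\in K_4$, then $(gf,0)$ belongs to $B_1$. This gives $\fm\times0\subset\partial(B_1)$ locally at $2$. The pairs $(\alpha_4,e_4)$, $(\alpha_6,e_6)$ and $(\alpha_4\alpha_6,e_{10})$ also belong to $B_1$, and $\partial$ sends them to $(0,z_3)$, $(0,z_5)$ and $(0,z_9)$. Since $B_0\to R$ is onto, $0\times R_+\subset\partial(B_1)$.
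\end{proof}

Let $\gamma_8,\gamma_{12}\in A$ be the Chern classes of the adjoint representation in codimensions $8$ and $12$.

\begin{lem}\label{lem:gamma}
The quotient $B_0/(\fm\times R_+)$ is the polynomial ring over $\Ff_2$ on the images of $\gamma_8$ and $\gamma_{12}$, which are $\alpha_4^2$ and $\alpha_6^2$.
\end{lem}

\begin{proof}
The quotient is $\Ff_2[\alpha_4^2,\alpha_6^2]$. It suffices to show that $\gamma_8|_T$ and $\gamma_{12}|_T$ are not in $\fm$. Modulo $2$, the total Chern class of the adjoint representation restricts to $\prod_{i<j}(1+v_i+v_j)^2=c(W)^2$. Modulo $(2,\sigma_1)$ the two classes are therefore $\sigma_2^4$ and $\sigma_3^4$, whereas $\fm\subset(2,\sigma_1)$.
\end{proof}

\section{On the transfer from $\Pp(W)$}\label{sec:transfer}

The group $G$ acts on the space $\Pp(W)$ of lines in $W$, and $[\Pp(W)/G]=[(W\setminus0)/\w G]$. So $\CH^*_G(\Pp(W))=B/(c_6)$. Pushing forward to a point gives a map
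\[
\tr:B\to A
\]
which lowers codimension by $5$ and satisfies $\tr(\rho(a)f)=a\,\tr(f)$. Let $J$ be its image, an ideal of $A$. Note that $NJ=0$.

For $F\in B[t]$, let $\int F$ be the coefficient of $t^5$ in the remainder of $F$ modulo $f_W(t)=\mu(c_6)$. This is the pushforward in the projective bundle of $W$, with $t=c_1(\mathcal O(1))$. The map $[\Pp(W)/\w G]\to[(W\setminus0)/\w G]$ is given by $W\otimes\mathcal O(1)$ with its tautological section, so it pulls $f$ back to $\mu(f)$. By base change,
\begin{equation}\label{eq:tr}
\rho\,\tr(f)=\int\mu(f).
\end{equation}
In particular $\tr(c_5)=6$ and $\tr(\lambda^5)=32$. Thus $2\in J$, $32N=0$ and $32B_0\subset\rho(J)$.

\begin{lem}\label{lem:Ti}
For $f\in B$ and $0\le i\le4$, put $T_i(f)=\int t^i\mu(f)$. Then $\tr\,T_i(f)=0$. Moreover $T_i(f)\in B_i$, and the coefficient of $t^i$ in $\mu(T_if)$ is $(-1)^i\rho\,\tr(f)$.
\end{lem}

\begin{proof}
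Let $p_1,p_2$ be the projections of $\Pp(W)\times\Pp(W)$. Through $p_1$, the quotient of this product by $G$ is the projective bundle of $W$ over $[(W\setminus0)/\w G]$, and $p_2^*f=\mu(f)$. The class $t^ip_2^*f$ has image $T_i(f)$ under $p_{1*}$. Its image under $p_{2*}$ is $f\cdot p_{2*}(t^i)$, which is zero for dimension reasons. Pushing both to a point proves the first assertion.

Write $\mu_s$ for the coaction in a second variable $s$. It replaces $f_W(t)$ by $f_W(t+s)$, and $\mu_t(f)$ by $\mu_{t+s}(f)$. Hence $\mu_s(T_if)=\int(t-s)^i\mu_t(f)$, and the rest follows from \eqref{eq:tr}.
\end{proof}

\begin{prop}\label{prop:transfer}
We have $\rho(J)=\fm\times R_+$, $\rho(A)=B_0$ and $J\cap N=0$.
\end{prop}

\begin{proof}
Since $32N=0$ and $32B_0\subset\rho(J)$, we may localize at $2$. Put $c=s_1/3$, so that $\mu(c)=c+\lambda t+t^2$.

Let $f\in B_d$, and write $\mu(f)=\sum_{i\le d}f_it^i$. Coassociativity gives $f_d\in B_0$ and $\mu(f_{d-1})=f_{d-1}+df_dt$. If $d$ is odd, it follows that $f_d=\partial g$ for some $g\in B_1$. Now suppose $d\ge6$. By subtracting $c_6c^{(d-6)/2}f_d$ if $d$ is even, or $c_6c^{(d-7)/2}g$ if $d$ is odd, we move $f$ into $B_{d-1}$. Thus $B=B_5+c_6B$, and $J=\tr(B_5)$.

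For $f\in B_5$, formula \eqref{eq:tr} reads $\rho\,\tr(f)=f_5$. This lies in $\partial(B_1)$, and every element $\partial g$ is obtained by taking $f=c^2g$. So $\rho(J)=\partial(B_1)=\fm\times R_+$. Lemma \ref{lem:gamma} now gives $\rho(A)=B_0$.

Next we show by induction on $d\le4$ that $\tr(B_d)=0$, starting from $B_{-1}=0$. Let $f\in B_d$. If $d$ is even, write $f_d=\rho(a)$. Then $f-c^{d/2}\rho(a)\in B_{d-1}$, and $\tr(c^{d/2}\rho(a))=a\,\tr(c^{d/2})=0$ because $\tr(c^{d/2})$ has negative codimension. If $d$ is odd, then $f_d\in\partial(B_1)=\rho(J)$, say $f_d=\rho\,\tr(h)$. By Lemma \ref{lem:Ti}, $f+T_d(h)$ lies in $B_{d-1}$ and has the same transfer as $f$.

Finally, an element of $J\cap N$ has the form $\tr(f)$ with $f\in B_5$ and $f_5=0$. Then $f\in B_4$, and the element is zero.
\end{proof}

For a graded $\Ff_2$-vector space $M$, let $p(M)$ denote its Poincar\'e series in the variable $\tau$. Proposition \ref{prop:transfer} and Lemma \ref{lem:gamma} give an exact sequence
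\begin{equation}\label{eq:AJ}
0\to N\to A/J\to\Ff_2[\gamma_8,\gamma_{12}]\to0 .
\end{equation}

\section{On the quotient $A/J$}\label{sec:quotient}

The purpose of this section is to prove the following bound. Inequalities of power series are meant coefficientwise.

\begin{prop}\label{prop:bound}
We have
\[
p(N)\cdot(1+\tau^4)(1+\tau^4+\tau^8)\le\frac{\tau^3}{(1-\tau^4)^2}.
\]
In particular, $N$ is concentrated in codimensions congruent to $3$ modulo $4$.
\end{prop}

For a $G$-scheme $Y$, let $\oCH(Y)$ be the cokernel of the pushforward
\[
\CH^G_*(Y\times\Pp(W))\to\CH^G_*(Y).
\]
It is a module over $\oCH(\mathrm{pt})=A/J$, hence an $\Ff_2$-vector space. For smooth $Y$ it is a ring, which we grade by codimension. Proper pushforward, flat pullback, homotopy invariance and the right exact localization sequence all pass to $\oCH$.

A point of $[Y/G]$ over a field $F$ consists of a $G$-torsor over $F$ and an $F$-point of the corresponding twist of $Y$. Call $Y$ \emph{negligible} if, for every such point, the twist of $\Pp(W)$ also has an $F$-point. In that case $\oCH(Y)=0$. Indeed, over each subvariety of a finite-dimensional approximation of $[Y/G]$, the $\Pp(W)$-bundle has a rational section. So removing a negligible closed subset does not change $\oCH$.

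The twist of $\Pp(W)$ is a Severi--Brauer variety whose index is a power of $2$. It therefore splits if it contains a twisted linear subspace that comes from a subspace of $W$ of odd dimension. It also splits if this subspace is a totally isotropic plane. Indeed, such a plane lies in exactly one maximal isotropic subspace from each of the two families, these subspaces have dimension $3$, and $G$ preserves the families.

Let $\Fl$ be the variety of flags $S_2\subset S_4\subset W$ with $\dim S_i=i$.

\begin{lem}\label{lem:flag}
We have $p(A/J)\cdot(1+\tau^4)(1+\tau^4+\tau^8)\le p(\oCH(\Fl))$.
\end{lem}

\begin{proof}
Let $\pi:Y\to Y'$ be a smooth projective $G$-morphism of smooth varieties, of relative dimension $4r$. Suppose that $u\in\CH^4_G(Y)$ and that $u^r$ has odd degree on the fibers. Then $1,u,\dots,u^r$ are linearly independent over $\oCH(Y')$. To see this, multiply a relation $\sum_{i\le d}u^i\pi^*a_i=0$ by $u^{r-d}$ and push forward, which gives $a_d=0$.

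For $\Fl\to\Gr(2,W)$ take $r=1$ and $u=c_4(\Hom(S_2,S_4/S_2))$. On a fiber $\Gr(2,4)$ this is the square of $c_2$ of the tautological bundle, which has degree $1$.

For $\Gr(2,W)\to\mathrm{pt}$ take $r=2$ and $u=c_4(\Hom(S_2,W))$. Non-equivariantly and modulo $2$, we have $u=c_2(S_2^\vee)^2+c_1(S_2^\vee)^4$. So $u^2=c_2(S_2^\vee)^4+c_1(S_2^\vee)^8$, which has degree $1+14$.
\end{proof}

Let $\Fl^\circ\subset\Fl$ be the open set where $q$ is nondegenerate on $S_2$ and on $S_4$. At a point of the complement, the radical of $S_2$ or of $S_4$ is a line or a totally isotropic plane. So the complement is negligible, and $\oCH(\Fl)=\oCH(\Fl^\circ)$.

Over $\Fl^\circ$ we have an orthogonal decomposition into planes $W=W_1\oplus W_2\oplus W_3$, with $W_1=S_2$ and $W_1\oplus W_2=S_4$. Consider the $G$-equivariant vector bundle
\[
\Hom(W_1,W_2)\oplus\Hom(W_1,W_3),
\]
and let $Z$ be the open subset of its total space where both maps are isomorphisms. The locus where one of the maps has rank $1$ is negligible, because the kernel is a line in $W$. The loci where one of the maps vanishes are subbundles of codimension $4$. Hence $\oCH(Z)$ is the quotient of $\oCH(\Fl^\circ)$ by the ideal generated by two classes of codimension $4$, and
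\begin{equation}\label{eq:Z}
p(\oCH(\Fl))\le\frac{p(\oCH(Z))}{(1-\tau^4)^2}.
\end{equation}

\begin{lem}\label{lem:Z}
The space $\oCH(Z)$ is spanned by $1$ and one class of codimension $3$.
\end{lem}

\begin{proof}
We first identify the stack $[Z/G]$. Let $E=\Cc^2$, and choose bases of $L$ and $\det W$ in which $q$ has determinant $1$. A point of $Z$ is an isomorphism $E^{\oplus3}\to W$ that makes the three summands orthogonal, taken modulo $GL(E)$. Such an isomorphism gives three nondegenerate forms $q_1,q_2,q_3$ on $E$. Its determinant $\delta$ satisfies $\delta^2=\prod\det q_j$. The isomorphisms with given $(q_1,q_2,q_3,\delta)$ form a torsor under $SO_6$.

It follows that $[Z/G]$ is the quotient of the variety of these quadruples by $(\Gm\times GL(E))/\Gm\cong\Gm\times PGL_2$. Here $\Gm$ acts with weight $1$ on the $q_j$ and with weight $3$ on $\delta$, and $PGL_2$ acts on the $q_j$ through $\Sym^2E^\vee\otimes\det E\cong\mathfrak{sl}_2$. The function $\delta/\det q_1$ has weight $1$, so we remove the factor $\Gm$ by setting it equal to $1$. A traceless matrix $i$ satisfies $i^2=-\det i$. After rescaling the first matrix by $\sqrt{-1}$, we obtain
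\[
[Z/G]\cong[Z'/PGL_2],\qquad Z'=\{(i_1,i_2,i_3)\in\mathfrak{sl}_2^3:\ i_1^2=i_2^2\,i_3^2\neq0\}.
\]
A point of this stack over a field is a quaternion algebra $Q$ with three pure quaternions satisfying the displayed condition. Since $W\cong E^{\oplus3}$, the twist of $\Pp(W)$ splits exactly when $Q$ does.

Write $i=i_2$ and $i_3=ri+j$, where $r$ is a scalar and $j$ anticommutes with $i$. Put $a=i^2$ and $b=j^2$. The locus $b=0$ is negligible. Indeed, either $j$ is a nonzero nilpotent, or $j=0$ and $(i_1-ra)(i_1+ra)=0$; in both cases $Q$ has zero divisors.

Where $b\ne0$, the group $PGL_2$ acts freely, $Q=(a,b)$, and $i_1=x_1i+x_2j+x_3ij$. The equation of $Z'$ becomes $ax_1^2+bx_2^2-abx_3^2=a(ar^2+b)$. So the quotient is an open subset of the hypersurface $V\subset\Gm^2\times\mathbb A^4$, with coordinates $a,b,r,x_1,x_2,x_3$, defined by
\[
b\varphi=a\psi,\qquad\text{where}\quad \varphi=a(1+x_3^2)-x_2^2,\quad \psi=x_1^2-ar^2 .
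\]
It remains to find generators of $\CH_*(V)$ modulo subvarieties over which $(a,b)$ splits.

The locus $\varphi=\psi=0$ has dimension $4$. Its complement in $V$ is the open set $\varphi\neq0$, which is isomorphic to an open subset of $\mathbb A^5$ because we can solve for $b$. So $V$ is irreducible, and this open set contributes only $[V]$. On the locus $\varphi=0$, $r\neq0$, the function $a=(x_1/r)^2$ is a square, so $(a,b)$ splits.

What is left is the threefold $S=\{r=x_1=\varphi=0\}$. On $S\cap\{x_2\ne0\}$ we can solve for $a$, so this set is open in $\mathbb A^3$. The divisor of $x_2$ on $S$ is $S_++S_-$, where $S_\pm\cong\Gm^2$ is given by $x_3=\pm\sqrt{-1}$. Hence $\CH_*(S)$ is generated by $[S]$ and $[S_+]$. The equations $r=x_1=0$ cut out $S$ in $V$ as a reduced complete intersection, so $[S]=0$ in $\CH_*(V)$. Thus only $[V]$ and the class $[S_+]$, of codimension $3$, remain.
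\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
By Lemma \ref{lem:flag}, inequality \eqref{eq:Z} and Lemma \ref{lem:Z},
\[
p(A/J)\cdot(1+\tau^4)(1+\tau^4+\tau^8)\le\frac{1+\tau^3}{(1-\tau^4)^2}.
\]
Now use \eqref{eq:AJ} and the identity
\begin{equation}\label{eq:identity}
\frac{(1+\tau^4)(1+\tau^4+\tau^8)}{(1-\tau^8)(1-\tau^{12})}=\frac1{(1-\tau^4)^2}.\qedhere
\end{equation}
\end{proof}

\section{On the class $\zeta$}\label{sec:zeta}

Let $U$ be an open subset of a representation of $G$ on which $G$ acts freely, with smooth quasi-projective quotient $X=U/G$. We take the codimension of the complement of $U$ to be large compared with all degrees under consideration.

Let $F^jK_0(X)$ be the filtration by codimension of support. There is a natural surjective ring homomorphism
\[
\CH^*(X)\to\mathrm{gr}^*_FK_0(X)
\]
with torsion kernel \cite[\S15]{Ful98}. We call a cycle class \emph{$K$-trivial} if it lies in this kernel. On $U/T$ the corresponding map is an isomorphism in our range. So an element of $K_0(X)$ whose pullback lies in $F^jK_0(U/T)$ has a \emph{leading term} in $\CH^j(BT)$, which is the degree $j$ part of its Chern character. By Propositions \ref{prop:invariants} and \ref{prop:transfer}, the image of $A$ in $\CH^*(BT)$ is $K'$. Therefore
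\begin{equation}\label{eq:leading}
\text{the leading term in degree $j$ of an element of $F^jK_0(X)$ lies in $K'$.}
\end{equation}

\begin{lem}\label{lem:omega}
There is a $K$-trivial class $\omega\in A^3$ with $\rho(\omega)=t_3$.
\end{lem}

\begin{proof}
Embed $PGL_2$ in $G$ by $g\mapsto\mathrm{diag}(g,g)$, and let $X'=U/PGL_2$. The Brown--Gersten--Quillen spectral sequence is natural for the smooth map $X'\to X$ \cite[\S7]{Qui73}. On either variety, the $K$-trivial classes of codimension $3$ form the image of
\[
d_2:H^1(-,\KK_2)\to\CH^3(-),
\]
because the units $H^0(-,\KK_1)$ lift to $K_1$ and support no differential.

The class $c_3(\ad)\in\CH^3(BPGL_2)$ is nonzero \cite{Pan98}. It is $K$-trivial, since it is represented up to sign by the third gamma operation on $[\ad]-3$, whose value is $1-[\ad]+[\ad]-1=0$. So $c_3(\ad)=d_2\eta$ for some $\eta\in H^1(X',\KK_2)$.

We claim that $\eta$ lifts to $X$. Let $T'$ be a maximal torus of $PGL_2$. Pullback to $U/T'$ has kernel killed by $2$, by transfer along the conic bundle over $X'$. It lands in the Weyl invariants of $H^1(U/T',\KK_2)\cong\Cc^\times$, on which the Weyl group acts by inversion. Thus $4\eta=0$. For a smooth complex variety, the $4$-torsion subgroup of $H^1(-,\KK_2)$ is naturally a quotient of $H^2(-;\Zz/4)$ \cite[\S4]{Sus87}. The restriction
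\[
H^2(BPU(4);\Zz/4)\to H^2(BPU(2);\Zz/4)
\]
is onto, because $\pi_1PU(2)=\Zz/2$ injects into $\pi_1PU(4)=\Zz/4$. This proves the claim.

Let $\omega$ be the image under $d_2$ of a lift of $\eta$. It is $K$-trivial, hence torsion, so $\rho(\omega)\in\{0,t_3\}$. Its restriction to $PGL_2$ is nonzero. The embedding of $PGL_2=SL_2/\mu_2$ lifts to $\w G$, so $\rho(\omega)\ne0$.
\end{proof}

Consider the virtual representation
\[
\kappa=[\Sym^2W\otimes L^\vee]-2[\textstyle\bigwedge^2W\otimes L^\vee]+9
\]
of $G$. Put $\xi_i=e^{u_i-\lambda/2}+e^{\lambda/2-u_i}$. The character of $\kappa$ is $\frac12\sum_{i<j}(\xi_i-\xi_j)^2$, and
\[
\xi_i=2+\lambda^2/4-u_i(\lambda-u_i)+\text{higher terms}.
\]
So the pullback of $\kappa$ to $U/T$ lies in $F^4$, and by \eqref{eq:alpha} its leading term is
\begin{equation}\label{eq:kappa}
s_1^2-3s_2=3\alpha_4-2\alpha_2^2\equiv\alpha_4\pmod{\fm}.
\end{equation}

\begin{prop}\label{prop:zeta}
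We have $\kappa\in F^3K_0(X)$, and its class in $\mathrm{gr}^3_F$ is the image of an element $\zeta\in N$. The ideal $N$ is a free module over $\Ff_2[\gamma_8,\gamma_{12}]$ with basis $\zeta$.
\end{prop}

\begin{proof}
In codimensions at most $2$, both $N$ and $\ft$ vanish, by Propositions \ref{prop:bound} and \ref{prop:B}. So restriction to $T$ is injective there, on $A$ and hence on $\mathrm{gr}^*_FK_0(X)$. It follows that $\kappa\in F^3$. Lift its class to $\zeta'\in A^3$. This lift restricts to zero on $T$, so $\rho(\zeta')\in\{0,t_3\}$. Take $\zeta=\zeta'$ in the first case, and $\zeta=\zeta'-\omega$ in the second.

Let $f\in\Zz[\gamma_8,\gamma_{12}]$ be homogeneous of codimension $d$ and not divisible by $2$. Let $\w f\in F^dK_0(X)$ represent it. If $\zeta f=0$, then $\kappa\w f\in F^{d+4}K_0(X)$. By \eqref{eq:kappa} and Lemma \ref{lem:gamma}, the leading term of $\kappa\w f$ is congruent modulo $\fm$ to $\alpha_4\,f(\alpha_4^2,\alpha_6^2)$. This is not in $\Ff_2[\alpha_4^2,\alpha_6^2]=K'/\fm$, contrary to \eqref{eq:leading}.

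Thus $\zeta$ generates a free $\Ff_2[\gamma_8,\gamma_{12}]$-submodule of $N$. By \eqref{eq:identity}, its Poincar\'e series already gives equality in Proposition \ref{prop:bound}. So this submodule is all of $N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $A'=\Zz[\gamma_8,\gamma_{12}]+J$, a subring of $A$. By Proposition \ref{prop:transfer} and Lemma \ref{lem:gamma}, $\rho$ maps $A'$ onto $B_0$. Suppose that $f+x\in N$, with $f\in\Zz[\gamma_8,\gamma_{12}]$ and $x\in J$. By Lemma \ref{lem:gamma}, the polynomial $f$ is divisible by $2$. Since $2\in J$, we get $f+x\in J\cap N=0$. Hence $A'\cong B_0$ and
\[
A=A'\oplus N .
\]

By Proposition \ref{prop:invariants}, $B_0$ is the fiber product of $K'$ and $R$. Embed $K'$ in it by $g\mapsto(g,\bar g)$, where $\bar g$ is the class of $g$ in $K'/\fm=\Ff_2[d_8,d_{12}]\subset R$. Then $B_0=K'\oplus R_+$, and $K'$ acts on $R_+$ through $K'/\fm$. By Lemma \ref{lem:P},
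\[
A'\cong K'[z_3,z_5,z_9]/(\fm z_3,\ \fm z_5,\ \fm z_9,\ z_9^2+\alpha_6^2z_3^2+\alpha_4^2z_5^2).
\]
Under this isomorphism $J$ is the ideal generated by $\fm$ and the $z_i$, and $\gamma_8,\gamma_{12}$ are congruent to $\alpha_4^2,\alpha_6^2$ modulo $J$.

We know that $NJ=0$. By Proposition \ref{prop:zeta}, $N$ is free on $\zeta$ over $A'/J=\Ff_2[\alpha_4^2,\alpha_6^2]$. Finally, $\zeta^2\in N$ has codimension $6$, so it vanishes by Proposition \ref{prop:bound}. These facts give the stated presentation. \qed

\section{Proof of Theorem \ref{thm:cycle}}

Recall that $H^*(BSO(6);\Ff_2)=\Ff_2[w_2,\dots,w_6]$, and that the mod $2$ cycle class of $c_i$ is $w_i^2$.

\begin{proof}[Proof of part {\rm(a)}]
Let $x\in A$ be homologically trivial. Then $x$ restricts to zero on $T$, so $\rho(x)\in\ft$. By Proposition \ref{prop:B}, $\ft$ embeds in the ideal $(c_3,c_5)$ of $\CH^*(BSO_6)$, and this ideal embeds in $H^*(BSO(6);\Ff_2)$. So $x\in N$.

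Conversely, the cycle class of $\zeta$ is a torsion class in $H^6(BPU(4);\Zz)$ that vanishes on $BSO(6)$. The torsion subgroup in this degree is $\Zz/2$, generated by the square of the canonical class of degree $3$, and this square restricts to $w_3^2\neq0$ \cite[Theorem 2.3 and \S8]{Fan24}. So the cycle class of $\zeta$ is zero. Now apply Proposition \ref{prop:zeta}.
\end{proof}

For part (b) we need a topological counterpart of \eqref{eq:leading}. Let $Q_i$ denote the Milnor operations.

\begin{lem}\label{lem:milnor}
Let $x\in H^{2j}(BPU(4);\Zz)$, and suppose that its mod $2$ reduction is killed by $Q_0,\dots,Q_4$. Then $x|_T\in K'$.
\end{lem}

\begin{proof}
Let $\bar x$ be the image of $x$ in $\Ff_2[w_2,\dots,w_6]$. Restriction to the diagonal subgroup $(\Zz/2)^5$ embeds this ring in a polynomial ring $\Ff_2[\epsilon_1,\dots,\epsilon_5]$, on which $Q_i=\sum_l\epsilon_l^{2^{i+1}}\partial/\partial\epsilon_l$. The matrix $(\epsilon_l^{2^{i+1}})$ has nonzero determinant. So all partial derivatives of $\bar x$ vanish, and $\bar x=g^2$ for some polynomial $g$. The extension of fraction fields is Galois with group $S_6$, and $\Ff_2[w_2,\dots,w_6]$ is integrally closed. Hence $g\in\Ff_2[w_2,\dots,w_6]$.

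Since $\bar x$ comes from $BPSO(6)$, it is invariant under the coaction of the center of $SO(6)$, and so is $g$. This coaction is given by \eqref{eq:muP} with $w_i$ in place of $c_i$. By Lemma \ref{lem:P}, modulo $(w_3,w_5)$ the class $\bar x$ is a polynomial in $(w_2^2+w_4)^4$ and $(w_2w_4+w_6)^4$.

On the other hand, the torsion of $H^*(BSO(6);\Zz)$ reduces into the image of $Sq^1$, which lies in $(w_3,w_5)$. So $\bar x$ modulo $(w_3,w_5)$ depends only on $x|_T\in K_4$. By \eqref{eq:alpha}, it is the image of $x|_T$ under the homomorphism that kills $\fm$ and sends $\alpha_4$ and $\alpha_6$ to $(w_2^2+w_4)^2$ and $(w_2w_4+w_6)^2$. Comparing the two descriptions, we find that $x|_T$ modulo $\fm$ lies in $\Ff_2[\alpha_4^2,\alpha_6^2]$.
\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
By part (a), it suffices to show that $\zeta f$ has nonzero image in $MU^*(X)\otimes_{MU^*}\Zz$, where $X$, $f$, $\w f$ and $d$ are as in the proof of Proposition \ref{prop:zeta}.

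Let $M^j\subset K^0_{\mathrm{top}}(X)$ be the image of $MU^{2j}(X)$ under the Conner--Floyd map. Multiplication by $[\Pp^1]$, which has Todd genus $1$, shows that $M^{j+1}\subset M^j$. The refined cycle class of a subvariety of codimension $j$ is the cobordism class of a resolution \cite{Tot97}. Its image in $K$-theory is the class of the structure sheaf of the subvariety, up to terms from $F^{j+1}K_0(X)$. By descending induction, $F^jK_0(X)$ maps into $M^j$.

Suppose that the refined class of $\zeta f$ is zero. Then a cobordism class representing it lies in $MU^{<0}\cdot MU^*(X)$, so its image in $K$-theory lies in $M^{d+4}$. Therefore $\kappa\w f\in M^{d+4}$. It follows that the leading term of $\kappa\w f$ is the restriction to $T$ of an integral cohomology class that comes from $MU^{2d+8}(X)$. Such a class is killed modulo $2$ by all the $Q_i$. By Lemma \ref{lem:milnor}, the leading term lies in $K'$. We saw in the proof of Proposition \ref{prop:zeta} that it does not.
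\end{proof}

\begin{thebibliography}{99}

\bibitem{EG98} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{Fan24} F. Fan, \emph{The cohomology of the classifying space of $PU(4)$}, arXiv preprint, May 2024.

\bibitem{Fan24b} F. Fan, \emph{Operators on symmetric polynomials and applications in computing the cohomology of $BPU_n$}, arXiv:2410.11691.

\bibitem{Fie12} R. E. Field, \emph{The Chow ring of the classifying space $BSO(2n,\Cc)$}, J. Algebra \textbf{350} (2012), 330--339.

\bibitem{Ful98} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Gu21a} X. Gu, \emph{On the cohomology of the classifying spaces of projective unitary groups}, J. Topol. Anal. \textbf{13} (2021), 535--573.

\bibitem{Gu21b} X. Gu, \emph{Some torsion classes in the Chow ring and cohomology of $BPGL_n$}, J. Lond. Math. Soc. \textbf{103} (2021), 127--160.

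\bibitem{Gui07} P. Guillot, \emph{The Chow rings of $G_2$ and $Spin(7)$}, J. Reine Angew. Math. \textbf{604} (2007), 137--158.

\bibitem{KS22} D. Kubrak and F. Scavia, \emph{Eilenberg--Moore spectral sequence and Hodge cohomology of classifying stacks}, arXiv:2208.13551.

\bibitem{MV06} L. A. Molina Rojas and A. Vistoli, \emph{On the Chow rings of classifying spaces for classical groups}, Rend. Sem. Mat. Univ. Padova \textbf{116} (2006), 271--298.

\bibitem{Pan98} R. Pandharipande, \emph{Equivariant Chow rings of $O(k)$, $SO(2k+1)$, and $SO(4)$}, J. Reine Angew. Math. \textbf{496} (1998), 131--148.

\bibitem{Qui73} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem{RST06} M. Rost, J.-P. Serre and J.-P. Tignol, \emph{La forme trace d'une alg\`ebre simple centrale de degr\'e 4}, C. R. Math. Acad. Sci. Paris \textbf{342} (2006), 83--87.

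\bibitem{Sus87} A. A. Suslin, \emph{Torsion in $K_2$ of fields}, $K$-Theory \textbf{1} (1987), 5--29.

\bibitem{Tod87} H. Toda, \emph{Cohomology of classifying spaces}, Homotopy theory and related topics, Adv. Stud. Pure Math. \textbf{9} (1987), 75--108.

\bibitem{Tot97} B. Totaro, \emph{Torsion algebraic cycles and complex cobordism}, J. Amer. Math. Soc. \textbf{10} (1997), 467--493.

\bibitem{Tot99} B. Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. \textbf{67}, Amer. Math. Soc., 1999, 249--281.

\bibitem{Vez00} G. Vezzosi, \emph{On the Chow ring of the classifying stack of $PGL_{3,\Cc}$}, J. Reine Angew. Math. \textbf{523} (2000), 1--54.

\bibitem{Vis07} A. Vistoli, \emph{On the cohomology and the Chow ring of the classifying space of $PGL_p$}, J. Reine Angew. Math. \textbf{610} (2007), 181--227.

\bibitem{Voe03} V. Voevodsky, \emph{Motivic cohomology with $\Zz/2$-coefficients}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 59--104.

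\end{thebibliography}
\end{document}
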